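\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\loss}{\mathrm{Loss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
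\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The optimal query complexity of social welfare maximization\\ from revealed preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for $n$ divisible goods and observes only the total demand of $m$ consumers. Valuations are $\alpha$-strongly concave on a set of diameter $D$, and the production cost is convex and $\lambda$-Lipschitz. Ji, Mehta, and Telgarsky showed that $O(m^2/\epsilon^2)$ queries find prices whose social welfare is within $\epsilon$ of the optimum, for fixed $\lambda$, $D$, and $\alpha$. We determine the dimension-free query complexity of this problem, up to a universal constant and jointly in all parameters. With $\gamma=\lambda mD/\epsilon$ and $\kappa=\lambda^2m/(\alpha\epsilon)$ above absolute constants, it is
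\[
\Theta\bigl(\gamma^2\log^2(1+\kappa^{1/4}/\gamma)\bigr).
\]
This is $\Theta(\sqrt{m/\epsilon})$ for fixed $\lambda$, $D$, and $\alpha$. As $\alpha\to0$ it grows like $\log^2(1/\alpha)$, so strong concavity matters only through a logarithm, and the square on that logarithm is necessary. The algorithm is deterministic, and the lower bound holds for randomized algorithms. For every number of goods, we also determine the deterministic complexity up to a factor $O(\log\kappa)$.
\end{abstract}

\section{Introduction}

A seller rarely knows the valuations of her customers. She can, however, post prices and record what is bought. These purchases are the \emph{revealed preferences} of the market, and they contain enough information to find nearly optimal prices without learning the valuations \citep{RUW16,RSUW17,JMT17}.

Every observation costs a round of selling at experimental prices, so the number of observations is the basic resource. In this paper, we find how many are necessary and sufficient for offline social welfare maximization, the main problem studied by \citet{JMT17}.

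\subsection{Our model, results, and techniques}

We use the model of \citet{JMT17}. Each of $m$ consumers has an unknown $\alpha$-strongly concave valuation $v_i$ on a set $\cC\subset\R^n_+$ of diameter at most $D$. At prices $\pp$, consumer $i$ buys the bundle $\xx_i(\pp)$ maximizing $v_i(\xx)-\ip{\pp}{\xx}$. A query posts $\pp$ and returns the \emph{aggregate demand} $\xx(\pp)=\sum_i\xx_i(\pp)$. Production has a known convex, non-decreasing, $\lambda$-Lipschitz cost $c$. The seller wants a single price vector whose induced social welfare
\[
\sw(\pp)=\textstyle\sum_{i=1}^m v_i(\xx_i(\pp))-c(\xx(\pp))
\]
is within $\epsilon$ of the best welfare $\sw^*$ of any allocation. Our bounds are stated in terms of
\begin{equation}\label{eq:Q}
\gamma=\frac{\lambda mD}{\epsilon},\qquad \kappa=\frac{\lambda^2m}{\alpha\epsilon},\qquad
Q=\gamma^2\log^2\Bigl(1+\frac{\kappa^{1/4}}{\gamma}\Bigr).
\end{equation}
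The quantity $Q$ has order $\sqrt\kappa$ when $\kappa\le\gamma^4$, and order $\gamma^2\log^2(2\kappa/\gamma^4)$ when $\kappa\ge\gamma^4$.

\paragraph{Upper bound.}
Prices induce high welfare if a convex dual function has a small subgradient there. In Section~\ref{sec:upper} we find such prices by approximate proximal steps with geometrically increasing regularization. The early steps use only that demand is bounded, and the late steps use only that it is Lipschitz in the prices.

\begin{theorem}[Informal statement of Theorem~\ref{thm:upper}]
For any number of goods, a deterministic algorithm finds $\epsilon$-optimal prices with $O(Q)$ queries.
\end{theorem}

\paragraph{Lower bound.}
In Section~\ref{sec:lower} we build markets in which each query reveals one new direction of excess demand. In the classical constructions of this kind, a seller could succeed by making demand an average of about $\gamma^2$ revealed directions. In ours, the consumers prefer to add a whole new direction to any such small average. The main step is to arrange this with a concave valuation, and with a margin that decays only like $\exp(-O(\sqrt T/\gamma))$ over $T$ queries.

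\begin{theorem}[Informal statement of Theorem~\ref{thm:lower}]
Deterministic algorithms need $\Omega(\min\{n,Q\})$ queries. If $n\ge\kappa^3$, randomized algorithms need $\Omega(Q)$ queries.
\end{theorem}

Thus $\Theta(Q)$ is the optimal bound that does not depend on $n$. A standard cutting-plane argument gives a second upper bound of $O(n\log(2\kappa))$ (Theorem~\ref{thm:cut}). The deterministic complexity is therefore $\Theta(Q)$ for $n\ge Q$, and it lies between $\Omega(n)$ and $O(n\log(2\kappa))$ for smaller $n$.

The closest earlier results are those of \citet{JMT17} and of the literature on small gradients. They compare with ours as follows.
(i) Theorem 3.1 of \citet{JMT17} bounds the loss after $T$ queries by $9\lambda mD/\sqrt T+16\lambda^2m/(\alpha T)$, which gives $O(\gamma^2+\kappa)$ queries. We always have $Q\le\sqrt\kappa$.
(ii) Later methods find a composite gradient of norm $\eta$ with $O(\sqrt{LR/\eta})$ evaluations, for smoothness $L$ and initial distance $R$ \citep{LPR21,LOZ23}. Together with their duality argument, this corresponds to $O(\sqrt\kappa)$ queries. We do not claim that rate as new, and it is the best earlier dimension-free rate we know. Our results show that it is optimal precisely when $\kappa=O(\gamma^4)$. Beyond that point the dependence on $\kappa$ drops from a square root to a squared logarithm.
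(iii) We know of no earlier lower bound for this problem. Ours also shows that strong concavity cannot be dropped from a dimension-free guarantee, since $Q\to\infty$ as $\alpha\to0$.

\subsection{Related work}

Revealed preference theory goes back to \citet{S38}. \citet{RUW16} and \citet{RSUW17} optimize prices from demand queries by two-level methods. \citet{PW17} compute Walrasian prices from aggregate demand by cutting planes, and \citet{IDGK18} apply accelerated composite methods to a related resource allocation problem.

For smooth convex functions, the optimal rate for making the gradient small comes from \citet{KF21} and the works cited in (ii). Increasing the regularization geometrically is an idea of \citet{AZ18}, sharpened by \citet{LOZ23}, and our outer loop is a variant of it. \citet{P26} extend this scheme to H\"older gradients. Such a condition interpolates between our two conditions on demand, but any fixed positive exponent leaves a power of $\kappa$ in the bound. For nonsmooth convex functions, \citet{KS22} show that small subgradients cannot be found in finitely many steps. For Goldstein stationarity with tolerance $\eta$ and radius $\delta$, they prove separate lower bounds $\Omega(1/\eta^2)$ and $\Omega(\sqrt{\log(1/\delta)})$. \citet{OG26} determine the complexity of minimizing function values in every dimension, for the Lipschitz class and for the smooth class. Those bounds do not settle our problem, because nearly minimizing the dual function need not induce high welfare.

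The outline of our lower bound is classical. It hides one direction per query \citep{NY83}, smooths by a small quadratic \citep{GN15}, and uses random directions against randomized algorithms \citep{WS17}. The new ingredient is Lemma~\ref{lem:V} and the valuations built from it.

\section{Preliminaries}\label{sec:prelim}

Norms are Euclidean, $\log$ is the natural logarithm, and constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are universal.

\paragraph{Market model.}
The set $\cC\subset\R_+^n$ is compact and convex, has non-empty interior, and has diameter at most $D$. Each $v_i:\cC\to\R_+$ is continuous, and $v_i(\xx)+\frac\alpha2\|\xx\|^2$ is concave. The cost $c:m\cC\to\R_+$ is convex, non-decreasing, and $\lambda$-Lipschitz. An algorithm knows everything except the valuations. It may query and output any prices in $\R^n_+$, and only queries are counted. We write
\[
\sw^*=\max_{\xx_1,\dots,\xx_m\in\cC}\Bigl(\sum_i v_i(\xx_i)-c\Bigl(\sum_i\xx_i\Bigr)\Bigr),\qquad \loss(\pp)=\sw^*-\sw(\pp).
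\]
If $d_i$ is the distance from $\xx_i(\mathbf 0)$ to the bundle of consumer $i$ in an optimal allocation, then $\loss(\mathbf 0)\le\sum_i(\lambda d_i-\frac\alpha2d_i^2)\le\epsilon\min\{\gamma,\kappa/2\}$. We may therefore assume $\gamma,\kappa\ge1$.

\paragraph{The dual function.}
Let $\cP=\{\pp\ge\mathbf 0:\|\pp\|\le\lambda\}$. Following \citet{JMT17}, define $f=g+h$ by
\[
g(\pp)=\sum_{i=1}^m\max_{\xx\in\cC}\bigl(v_i(\xx)-\ip{\pp}{\xx}\bigr),\qquad
h(\pp)=\begin{cases}\max_{\yy\in m\cC}\bigl(\ip{\pp}{\yy}-c(\yy)\bigr)&\text{if }\pp\in\cP,\\ +\infty&\text{otherwise.}\end{cases}
\]
Both functions are convex, and the seller knows $h$. The conjugate of an $\alpha$-strongly convex function is differentiable with a $1/\alpha$-Lipschitz gradient \citep[Theorem E.4.2.1]{HL12}. Hence $\nabla g(\pp)=-\xx(\pp)$, and since $\xx(\pp)\in m\cC$,
\begin{equation}\label{eq:LG}
\|\nabla g(\pp)-\nabla g(\qq)\|\le\min\{L\|\pp-\qq\|,\,G\},\qquad\text{where } L=m/\alpha,\quad G=mD.
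\end{equation}
The next lemma extends an estimate from the proof of Lemma A.1 of \citet{JMT17} to costs that are not strongly convex.

\begin{lemma}\label{lem:loss}
If $\pp\in\cP$ and $\vs\in\partial f(\pp)$, then $\loss(\pp)\le2\lambda\|\vs\|$.
\end{lemma}

\paragraph{Proximal steps.}
For $\va\in\cP$ and $\mu>0$, let
\[
F_{\va,\mu}(\pp)=f(\pp)+\tfrac\mu2\|\pp-\va\|^2,\qquad \qq(\va,\mu)=\argmin F_{\va,\mu},\qquad r(\va,\mu)=\mu\|\va-\qq(\va,\mu)\|.
\]
We call $r(\va,\mu)$ the \emph{residual}. The seller cannot compute $\qq(\va,\mu)$, but one query gives her the linearized step
\[
\mathrm{Step}(\va,\mu)=\argmin_{\pp}\Bigl(h(\pp)-\ip{\xx(\va)}{\pp}+\tfrac\mu2\|\pp-\va\|^2\Bigr).
\]

\begin{lemma}\label{lem:step}
If $\mu\ge L$ and $\va^+=\mathrm{Step}(\va,\mu)$, then $\loss(\va^+)\le4\lambda\mu\|\va-\va^+\|\le8\lambda\, r(\va,\mu)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}.

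\section{Offline social welfare maximization}\label{sec:upper}

\paragraph{Problem description.}
By Lemma~\ref{lem:step}, it suffices to find $\va$ with residual $O(\epsilon/\lambda)$ for some $\mu\ge L$. For $\mu=\epsilon/\lambda$, the point $\va=\mathbf 0$ already has such a residual. The task is to raise $\mu$ to $L$ while keeping the residual small.

\paragraph{Accelerated proximal steps.}
Algorithm~\ref{alg:inner} approximately minimizes $F_{\va,\mu}$. It is a standard accelerated method \citep{N05,T08}, which can exploit either half of \eqref{eq:LG}, as in \citet{N15}. Appendix~\ref{app:upper} proves the form of its guarantee that we need.

\begin{algorithm}[ht]
\caption{$\mathrm{Prox}(\va,\mu,\beta,N)$}\label{alg:inner}
\begin{algorithmic}
\STATE Let $A_t=t(t+1)/2$ and $\yy_0=\zz_0=\va$.
\FOR{$t=1$ \TO $N$}
\STATE Post $\ww_t=(A_{t-1}\yy_{t-1}+t\zz_{t-1})/A_t$ and observe $\xx(\ww_t)$.
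\STATE $\zz_t\leftarrow\argmin_{\pp}\bigl(A_th(\pp)-\sum_{s\le t}s\ip{\xx(\ww_s)}{\pp}+\frac{\beta+\mu A_t}{2}\|\pp-\va\|^2\bigr)$.
\STATE $\yy_t\leftarrow(A_{t-1}\yy_{t-1}+t\zz_t)/A_t$.
\ENDFOR
\STATE Output $\yy_N$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inner}
All iterates of Algorithm~\ref{alg:inner} lie in $\cP$. With $r=r(\va,\mu)$ and $\Delta=F_{\va,\mu}(\yy_N)-\min F_{\va,\mu}$,
\[
\mu\Delta\le\frac{r^2}{N^2}+\frac{4G^2}{N}\quad\text{if }\beta=\mu,\qquad\qquad
\mu\Delta\le\frac{2Lr^2}{\mu N^2}\quad\text{if }\beta=2L.
\]
\end{lemma}

\subsection{Algorithm and analysis}

\begin{algorithm}[ht]
\caption{Offline SW Maximization}\label{alg:main}
\begin{algorithmic}
\STATE $\eta\leftarrow\epsilon/(16\lambda)$, \ $\mu_k\leftarrow4^k\eta/\lambda$ for $k\ge0$, \ $\va_0\leftarrow\mathbf 0$.
\STATE $J\leftarrow\min\{k:\mu_k\ge L\}$, \ $K\leftarrow\max\{0,\lceil\log_2(\sqrt\kappa/\gamma^2)\rceil\}$.
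\FOR{$k=0$ \TO $J-1$}
\IF{$k<K$}
\STATE $\va_{k+1}\leftarrow\mathrm{Prox}(\va_k,\mu_k,\mu_k,N_k)$ with $N_k=\lceil32K(1+G^2/\eta^2)\rceil$.
\ELSE
\STATE $\va_{k+1}\leftarrow\mathrm{Prox}(\va_k,\mu_k,2L,N_k)$ with $N_k=\lceil8\cdot2^{(k-K)/2}\sqrt{L/\mu_k}\,\rceil$.
\ENDIF
\ENDFOR
\STATE Output $\mathrm{Step}(\va_J,\mu_J)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $\gamma,\kappa\ge1$. Algorithm~\ref{alg:main} makes $O(Q)$ queries, all in $\cP$, and outputs prices with loss at most $\epsilon$.
\end{theorem}

The proof rests on the observation that errors accumulate in the \emph{square} of the residual. Each of the $K$ early stages then needs only about $K\gamma^2$ queries.

\begin{lemma}\label{lem:residual}
If $F_{\va,\mu}(\va')\le\min F_{\va,\mu}+\Delta$, then $r(\va',\mu')^2\le r(\va,\mu)^2+2\mu'\Delta$ for every $\mu'>0$.
\end{lemma}
\begin{proof}
Let $\qq=\qq(\va,\mu)$ and $\qq'=\qq(\va',\mu')$. By optimality, $\uu=\mu(\va-\qq)\in\partial f(\qq)$ and $\uu'=\mu'(\va'-\qq')\in\partial f(\qq')$. Expanding the squares gives
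\[
\Delta\ge F_{\va,\mu}(\va')-F_{\va,\mu}(\qq)=f(\va')-f(\qq)-\ip{\uu}{\va'-\qq}+\tfrac\mu2\|\va'-\qq\|^2 .
\]
Using the subgradient inequality at $\qq'$, then this estimate, and then the subgradient inequality at $\qq$,
\[
f(\qq')+\ip{\uu'}{\va'-\qq'}\le f(\va')\le f(\qq)+\ip{\uu}{\va'-\qq}+\Delta\le f(\qq')+\ip{\uu}{\va'-\qq'}+\Delta .
\]
Thus $\ip{\uu'-\uu}{\uu'}\le\mu'\Delta$. The lemma follows from $\|\uu'\|^2-\|\uu\|^2\le2\ip{\uu'-\uu}{\uu'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r_k=r(\va_k,\mu_k)$, and let $\Delta_k$ be the error of $\va_{k+1}$ in minimizing $F_{\va_k,\mu_k}$. We have $r_0\le\mu_0\lambda=\eta$, and Lemma~\ref{lem:residual} gives $r_{k+1}^2\le r_k^2+8\mu_k\Delta_k$. As long as $r_k\le2\eta$, Lemma~\ref{lem:inner} gives
\[
8\mu_k\Delta_k\le\frac{32(\eta^2+G^2)}{N_k}\le\frac{\eta^2}{K}\quad(k<K),\qquad
8\mu_k\Delta_k\le\frac{64L\eta^2}{\mu_kN_k^2}\le\frac{\eta^2}{2^{k-K}}\quad(k\ge K).
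\]
These increments sum to at most $3\eta^2$, so by induction $r_k\le2\eta$ for all $k\le J$. By Lemma~\ref{lem:step}, the loss of the output is at most $16\lambda\eta=\epsilon$.

To count queries, note that $G/\eta=16\gamma$ and $L/\mu_k=16\kappa/4^k$. The stages $k<K$ use $O(K^2\gamma^2)$ queries in total. For $K\le k<J$ we have $L/\mu_k>1$, so $N_k\le36\sqrt\kappa\,2^{-K}2^{-(k-K)/2}$. The total is therefore
\[
O\bigl(1+K^2\gamma^2+2^{-K}\sqrt\kappa\bigr).
\]
Let $\rho=\kappa^{1/4}/\gamma$. If $\rho\le1$, then $K=0$ and $Q\ge\gamma^2(\rho\log2)^2=\sqrt\kappa\log^22$. If $\rho>1$, then $K=O(\log(1+\rho))$ and $2^{-K}\sqrt\kappa\le\gamma^2$. In both cases the total is $O(Q)$.
\end{proof}

When there are few goods, the center-of-gravity method can do better. The proof is in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:cut}
For $\kappa\ge1$, a deterministic algorithm finds prices with loss at most $\epsilon$ using $O(n\log(2\kappa))$ queries.
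\end{theorem}

\section{Lower bound on the number of queries}\label{sec:lower}

\paragraph{Problem description.}
We now fix $n,m,\lambda,D,\alpha$, and $\epsilon$, and look for valuations that defeat a given algorithm. The feasible set and the cost will depend only on these parameters.

\begin{theorem}\label{thm:lower}
Let $\gamma\ge2^9$ and $\kappa\ge2^{36}$.
\begin{enumerate}
\item[(a)] If $n\ge4$, every deterministic algorithm that makes fewer than $\min\{2^{-19}Q,\,n/8\}$ queries has loss greater than $\epsilon$ on some market.
\item[(b)] If $n\ge\kappa^3$, then for every randomized algorithm that makes fewer than $2^{-19}Q$ queries, there is a market on which its loss exceeds $\epsilon$ with probability at least $0.99$.
\end{enumerate}
\end{theorem}

\paragraph{A concave function that rewards a new direction.}
For $\bxi\in\R_+^T$ and $1\le t\le T$, write
\[
\bxi^{(t)}=(\xi_1,\dots,\xi_{t-1},1,0,\dots,0).
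\]
We need a concave function that never decreases under this operation, and that increases noticeably when $\bxi$ is small.

\begin{lemma}\label{lem:V}
Let $T$ be a power of two, $0<\tau\le1/2$, and $\sigma=16^{-1-8\tau\sqrt T}$. There is a continuous concave function $V:\R_+^T\to[0,1]$ such that, for all $\bxi\in\R_+^T$ and $1\le t\le T$,
\begin{enumerate}
\item[(i)] $V(\bxi^{(t)})\ge V(\bxi)$;
\item[(ii)] $V(\bxi^{(t)})\ge V(\bxi)+\sigma$ if $\|\bxi\|\le\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\bxi(I)=\sum_{s\in I}\xi_s$. For a partition $\Pi$ of $\{1,\dots,T\}$ into consecutive intervals $I_1,\dots,I_k$, define
\[
\ell_j(\bxi)=4^{1-j}+\sum_{i<j}4^{1-i}\bxi(I_i)\quad(1\le j\le k+1),\qquad V_\Pi=\min_j\ell_j .
\]
This function is continuous and concave. It takes values in $[0,1]$ because $\ell_1=1$.

Suppose $t\in I_j$. For $i\le j$ we have $\ell_i(\bxi^{(t)})=\ell_i(\bxi)$. For $i>j$ we have $\ell_i(\bxi^{(t)})\ge\ell_j(\bxi)$, because $\bxi^{(t)}(I_j)\ge1$. Hence
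\begin{equation}\label{eq:VPi}
V_\Pi(\bxi^{(t)})=\min_{i\le j}\ell_i(\bxi)\ge V_\Pi(\bxi).
\end{equation}
Call an interval $I$ \emph{heavy} if $\bxi(I)>1/2$. If no part of $\Pi$ is heavy, then
\[
\ell_{i+1}(\bxi)-\ell_i(\bxi)=4^{1-i}\bigl(\bxi(I_i)-\tfrac34\bigr)\le-4^{-i}\qquad(1\le i\le k).
\]
In that case \eqref{eq:VPi} improves to
\begin{equation}\label{eq:gain}
V_\Pi(\bxi^{(t)})=\ell_j(\bxi)\ge\ell_{k+1}(\bxi)+4^{-k}=V_\Pi(\bxi)+4^{-k}.
\end{equation}

Let $M=1+8\tau\sqrt T$. Consider the partitions with at most $M$ parts that arise from $\{1,\dots,T\}$ by repeatedly halving intervals. Those with $k$ parts correspond to distinct full binary trees with $k$ leaves, so there are at most $4^{k-1}$ of them, and at most $4^M$ in all. Let $V$ be the average of $V_\Pi$ over this family. Then (i) follows from \eqref{eq:VPi}.

Now let $\|\bxi\|\le\tau$. Start from $\{1,\dots,T\}$ and halve heavy intervals until none remains. This process ends because no singleton is heavy. By Cauchy--Schwarz, a heavy interval of length $l$ contributes more than $1/(4l)$ to $\|\bxi\|^2$. Hence at most $\min\{4\tau^2l,\,T/l\}$ dyadic intervals of length $l$ are heavy. Sum this over powers of two, using the first bound for $l\le\sqrt T/(2\tau)$ and the second for larger $l$. Each of the two geometric sums is at most $4\tau\sqrt T$. The resulting partition thus has at most $M$ parts, so it belongs to the family. By \eqref{eq:VPi} and \eqref{eq:gain}, the average increases by at least $4^{-M}\cdot4^{-M}=\sigma$.
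\end{proof}

\subsection{Construction and analysis}

\paragraph{Parameters.}
Since $D$ is only an upper bound on the diameter, we may decrease it until $\gamma\le\kappa^{1/4}$. We still have $\gamma\ge2^9$. With this new value of $\gamma$, set
\[
\rho=\kappa^{1/4}/\gamma\ge1,\qquad T_0=\bigl(2^{-9}\gamma\log_2(2\rho)\bigr)^2\ge1 .
\]
The original $Q$ is at most $2^{18}T_0$. Indeed, if $D$ was not changed, then $\log(1+\rho)\le\log_2(2\rho)$, and otherwise $Q\le\sqrt\kappa=2^{18}T_0$. Let $T$ be the largest power of two not exceeding $\min\{T_0,n/4\}$. It suffices to defeat algorithms that make at most $T-1$ queries.

Changing the units of money and of quantity preserves $\gamma$ and $\kappa$, so assume $\epsilon=1$ and $mD=4$. Then $\lambda=\gamma/4$ and $L=16\kappa/\gamma^2\ge1$. Put
\[
\tau=4/\lambda\le1/2,\qquad \delta=8/L,\qquad H=2\lambda+2,
\]
and take $V$ and $\sigma$ from Lemma~\ref{lem:V}. We have $\sqrt T/\gamma\le2^{-9}\log_2(2\rho)\le2^{-8}\rho$. This gives $T\le\sqrt\kappa$, and also
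\begin{equation}\label{eq:margin}
(T+1)\delta\le\frac{T\gamma^2}{\kappa}\le\frac{1}{2^{16}\rho^2}<\frac1{32\rho}\le\frac{2^{-512\sqrt T/\gamma}}{16}=\sigma .
\end{equation}

\paragraph{The market.}
Let $B$ be the closed ball of radius $2$ about the origin of $\R^n$, and let $\vb=(2,\dots,2)$. Writing $\zz_+$ for the coordinatewise positive part of $\zz$, set
\[
\cC=(\vb+B)/m\subset\R_+^n,\qquad c(\yy)=\lambda\|(\yy-\vb)_+\| .
\]
The set $\cC$ has diameter $D$, and $c$ is convex, non-decreasing, and $\lambda$-Lipschitz.

Let $d=\lfloor n/2\rfloor$, and let $E\subset\R^n$ be the subspace of vectors $(\ww,-\ww)$ with $\ww\in\R^d$, padded with a zero if $n$ is odd. Every $\zz\in E$ satisfies $\|\zz_+\|=\|\zz\|/\sqrt2$. The hidden data are orthonormal vectors $\uu_1,\dots,\uu_T\in E$. Write $U\bxi=\sum_t\xi_t\uu_t$, and let $P_t$ be the orthogonal projection onto the span of $\uu_t,\dots,\uu_T$.

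An \emph{offer} is a pair consisting of a vector in $B$ and a value. There are three kinds:
\begin{itemize}
\item the \emph{null} offer $(\mathbf 0,0)$;
\item the offers of \emph{rank} $t$, namely $\bigl(U\bxi^{(t)},\,V(\bxi^{(t)})-\delta t\bigr)$ for $\bxi\in\R_+^T$ with $\xi_1^2+\dots+\xi_{t-1}^2\le\tau^2$;
\item the \emph{outer} offers $(\zz,-H)$ for $\zz\in B$.
\end{itemize}
The vectors of null and ranked offers have norm at most $3/2$. Let $\cO_t$ be the compact set consisting of the null offer, the outer offers, and the offers of rank at most $t$. For $\zz\in B$ and $\pp\in\R_+^n$, define
\[
W_t(\zz)=\max\{w:(\zz,w)\in\operatorname{conv}\cO_t\},\qquad
\zz_t(\pp)=\argmax_{\zz\in B}\Bigl(W_t(\zz)-\frac{\|\zz\|^2}{2L}-\ip{\pp}{\zz}\Bigr).
\]
These depend on the hidden data only through $\uu_1,\dots,\uu_t$. The function $W_t$ is concave and upper semicontinuous, with $-H\le W_t\le1$. It equals $-H$ on the boundary of $B$, since boundary points are extreme. It is therefore continuous on all of $B$.

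Give every consumer the valuation
\[
v(\xx)=\frac1m\Bigl(W_T(m\xx-\vb)-\frac{\|m\xx-\vb\|^2}{2L}+H+\frac2L\Bigr).
\]
It is non-negative, continuous, and strongly concave with modulus $m/L=\alpha$. The aggregate demand is $\xx(\pp)=\vb+\zz_T(\pp)$. Comparing with the allocation that gives $\vb/m$ to everyone, and using $W_T(\mathbf 0)\ge0$, we get
\begin{equation}\label{eq:losslb}
\loss(\pp)\ge\lambda\|\zz_+\|-W_T(\zz),\qquad\text{where }\zz=\zz_T(\pp).
\end{equation}

The next lemma says that prices which ignore the hidden directions reveal at most one of them and have large loss.

\begin{lemma}\label{lem:chain}
Let $1\le t\le T$ and $\pp\in\R_+^n$. If $\|P_t\pp\|\le2/L$ or $\|\pp\|\ge2\gamma$, then $\zz_T(\pp)=\zz_t(\pp)$ and $\loss(\pp)>1$.
\end{lemma}
\begin{proof}
Let $\zz=\zz_t(\pp)$ and $\pp'=\pp+\zz/L$. Define the \emph{utility} of a pair $(\yy,w)$ to be $w-\ip{\pp'}{\yy}$. By first-order optimality, $\zz$ maximizes $W_t-\ip{\pp'}{\cdot}$ on $B$. Hence $(\zz,W_t(\zz))$ is a convex combination of offers of maximum utility in $\cO_t$. Grouping the outer offers together,
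\begin{equation}\label{eq:split}
(\zz,W_t(\zz))=\theta\,(\zz^{\circ},-H)+(1-\theta)\,(U\bxi,w),
\end{equation}
where $\theta\in[0,1]$ and $\zz^\circ\in B$. If $\theta<1$, then $(U\bxi,w)$ is a convex combination of null and ranked offers, and it has maximum utility. Moreover $\bxi\ge\mathbf 0$, and $w\le V(\bxi)\le1$ by concavity of $V$. We prove two claims.
\begin{enumerate}
\item[1.] The maximum utility in $\cO_T$ equals the maximum utility in $\cO_t$.
\item[2.] Either $\theta=1$ or $\|\bxi\|>\tau$.
\end{enumerate}

First suppose $\|\pp\|\ge2\gamma$. Then $\|\pp'\|\ge2\gamma-2>2H+2$. The best outer offer has utility $2\|\pp'\|-H$. Every null or ranked offer has utility at most $1+\frac32\|\pp'\|$, which is strictly smaller. Both claims follow.

Now suppose $\|P_t\pp\|\le2/L$, so that $\|P_t\pp'\|\le4/L$. For any $\boldsymbol\zeta\in\R_+^T$ with $\|\boldsymbol\zeta\|\le3/2$, the difference $\boldsymbol\zeta^{(t)}-\boldsymbol\zeta$ is supported on coordinates $t,\dots,T$. Its squared norm is at most $1+\|\boldsymbol\zeta\|^2\le4$. Therefore
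\begin{equation}\label{eq:price}
\bigl|\ip{\pp'}{U\boldsymbol\zeta^{(t)}-U\boldsymbol\zeta}\bigr|\le8/L=\delta .
\end{equation}
Take an offer $(U\boldsymbol\zeta,V(\boldsymbol\zeta)-\delta s)$ of rank $s>t$. Then $U\boldsymbol\zeta^{(t)}$ is the vector of an offer of rank $t$, whose value is larger by at least $\delta$, by Lemma~\ref{lem:V}(i). By \eqref{eq:price}, its utility is at least as large. This proves claim 1.

If $\theta<1$ and $\|\bxi\|\le\tau$, then $U\bxi^{(t)}$ is the vector of an offer of rank $t$. By Lemma~\ref{lem:V}(ii) and \eqref{eq:price}, its utility exceeds that of $(U\bxi,w)$ by at least $\sigma-\delta T-\delta$. This is positive by \eqref{eq:margin}, contradicting maximality. This proves claim 2.

By claim 1, $W_T(\zz)=W_t(\zz)$ and $\zz$ maximizes $W_T-\ip{\pp'}{\cdot}$. This is the optimality condition for $\zz_T(\pp)$, so $\zz=\zz_T(\pp)$. By \eqref{eq:split} and claim 2, $\|\zz_+\|\ge(1-\theta)\tau/\sqrt2-2\theta$. Now \eqref{eq:losslb} gives
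\[
\loss(\pp)\ge(1-\theta)\Bigl(\frac{\lambda\tau}{\sqrt2}-1\Bigr)+\theta(H-2\lambda)=(1-\theta)(2\sqrt2-1)+2\theta>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that the algorithm makes exactly $T-1$ queries $\pp_1,\dots,\pp_{T-1}$ and outputs $\pp_T$. Consider a simulated run in which query $t$ is answered by $\vb+\zz_t(\pp_t)$. In this run, $\pp_t$ depends only on $\uu_1,\dots,\uu_{t-1}$ and the algorithm's random seed. Suppose every $\pp_t$ satisfies the hypothesis of Lemma~\ref{lem:chain} with index $t$. Then by induction the simulated run is the true run, and $\loss(\pp_T)>1=\epsilon$.

(a) After $\pp_t$ is determined, choose a unit vector $\uu_t\in E$ orthogonal to $\uu_1,\dots,\uu_{t-1}$ and to $\pp_1,\dots,\pp_t$. This is possible because $d\ge2T$. Then $P_t\pp_t=\mathbf 0$ for every $t$.

(b) Choose $(\uu_1,\dots,\uu_T)$ uniformly among orthonormal frames in $E$. Condition on the seed and on $\uu_1,\dots,\uu_{t-1}$. Each $\uu_s$ with $s\ge t$ is then uniform on the unit sphere of a subspace of dimension greater than $d-T$. Hence $\mathbb E\|P_t\pp_t\|^2\le T\|\pp_t\|^2/(d-T)$. By Markov's inequality, the event that $\|\pp_t\|<2\gamma$ and $\|P_t\pp_t\|>2/L$ has probability at most $T\gamma^2L^2/(d-T)$. Since $T^2\le\kappa$ and $d-T\ge\kappa^3/4$, the probability that this happens for some $t$ is at most
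\[
\frac{T^2\gamma^2L^2}{d-T}=\frac{256\,T^2\kappa^2}{\gamma^2(d-T)}\le\frac{1024}{\gamma^2}<0.01 .
\]
By averaging, for some fixed frame the algorithm fails with probability at least $0.99$.
\end{proof}

\begin{remark}
The consumers are identical, so observing individual purchases does not help. The proof also shows that $W_T=W_t$ at the purchased bundle. The theorem therefore remains true if consumers report their values for the bundles they buy.
\end{remark}

\section{Conclusion and open problems}

The dimension-free query complexity of offline social welfare maximization is $\Theta(\gamma^2\log^2(1+\kappa^{1/4}/\gamma))$, and randomization does not reduce it.

We have not determined the exact dependence on the number of goods. For $n<Q$, our deterministic bounds differ by a factor of up to $O(\log\kappa)$, and our randomized lower bound requires $n\ge\kappa^3$. The methods of \citet{OG26} may help close these gaps. In addition, the model does not require valuations to be monotone, and our hard valuations are not. We leave open whether monotonicity lowers the complexity.

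\appendix

\section{Omitted proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
The conjugate $h^*(\yy)=\max_{\pp\in\cP}(\ip{\pp}{\yy}-h(\pp))$ is $\lambda$-Lipschitz on $\R^n$, and $h^*\le c$ on $m\cC$. At an interior point of $m\cC$, the cost has a subgradient. This subgradient lies in $\cP$, because $c$ is non-decreasing and $\lambda$-Lipschitz, so $h^*=c$ at that point. By continuity, $h^*=c$ on all of $m\cC$.

The definitions of $g$ and $h$ give $f(\pp)\ge\sw^*$. Since $g$ is differentiable, $\yy=\vs+\xx(\pp)$ lies in $\partial h(\pp)$, and so $h^*(\yy)=\ip{\pp}{\yy}-h(\pp)$. Therefore
\begin{align*}
\sw(\pp)&=g(\pp)+\ip{\pp}{\xx(\pp)}-h^*(\xx(\pp))\\
&\ge g(\pp)+\ip{\pp}{\xx(\pp)}-h^*(\yy)-\lambda\|\vs\|\\
&=f(\pp)-\ip{\pp}{\vs}-\lambda\|\vs\|\ \ge\ \sw^*-2\lambda\|\vs\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
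By optimality, $\mu(\va-\va^+)-\nabla g(\va)\in\partial h(\va^+)$. Hence
\[
\vs=\mu(\va-\va^+)+\nabla g(\va^+)-\nabla g(\va)\in\partial f(\va^+),\qquad \|\vs\|\le2\mu\|\va-\va^+\|.
\]
Lemma~\ref{lem:loss} gives the first inequality.

Let $\qq=\qq(\va,\mu)$, so that $\mu(\va-\qq)-\nabla g(\qq)\in\partial h(\qq)$. Monotonicity of $\partial h$ gives
\[
\mu\|\va^+-\qq\|^2\le\ip{\nabla g(\qq)-\nabla g(\va)}{\va^+-\qq}\le L\|\qq-\va\|\,\|\va^+-\qq\|.
\]
Thus $\|\va^+-\qq\|\le\|\qq-\va\|$, and $\mu\|\va-\va^+\|\le2r(\va,\mu)$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Each $\zz_t$ lies in $\cP$, the domain of $h$, and the other iterates are convex combinations of these points. Write $F=F_{\va,\mu}$ and $\qq=\qq(\va,\mu)$. Let $F_t\le F$ be the convex function obtained from $F$ by replacing $g$ with its linearization at $\ww_t$. Then $\zz_t$ minimizes
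\[
\Psi_t(\pp)=\tfrac\beta2\|\pp-\va\|^2+\textstyle\sum_{s\le t}sF_s(\pp),
\]
which is $(\beta+\mu A_t)$-strongly convex. With $d_t=\|\zz_t-\zz_{t-1}\|$, strong convexity of $\Psi_{t-1}$ and convexity of $F_t$ give
\begin{align*}
\Psi_t(\zz_t)&\ge\Psi_{t-1}(\zz_{t-1})+\tfrac12(\beta+\mu A_{t-1})d_t^2+tF_t(\zz_t),\\
A_tF_t(\yy_t)&\le A_{t-1}F(\yy_{t-1})+tF_t(\zz_t).
\end{align*}
Since $\|\yy_t-\ww_t\|=td_t/A_t$ and $t^2\le2A_t$, the bound \eqref{eq:LG} gives
\[
A_t\bigl(F(\yy_t)-F_t(\yy_t)\bigr)\le\min\{Ld_t^2,\,Gtd_t\}.
\]
Combining these three inequalities, the quantity $A_tF(\yy_t)-\Psi_t(\zz_t)$ increases in step $t$ by at most
\[
\mathcal E_t=\min\{Ld_t^2,\,Gtd_t\}-\tfrac12(\beta+\mu A_{t-1})d_t^2 .
\]
It starts at zero, and $\Psi_N(\zz_N)\le\Psi_N(\qq)\le A_NF(\qq)+\beta r^2/(2\mu^2)$. Hence
\[
A_N\Delta\le\frac{\beta r^2}{2\mu^2}+\sum_{t=1}^N\mathcal E_t .
\]
If $\beta=2L$, then $\mathcal E_t\le0$. If $\beta=\mu$, then maximizing over $d_t$ and using $1+A_{t-1}\ge t^2/4$ gives
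\[
\mathcal E_t\le\frac{G^2t^2}{2\mu(1+A_{t-1})}\le\frac{2G^2}{\mu}.
\]
Both claims follow from $A_N\ge N^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Maintain a convex body $S$, initially $\cP$. In each round, query its centroid $\va$, and compute $\va^+=\mathrm{Step}(\va,L)$ and $\ww=L(\va-\va^+)$. If $\|\ww\|\le\epsilon/(4\lambda)$, output $\va^+$, whose loss is at most $\epsilon$ by Lemma~\ref{lem:step}. Otherwise, replace $S$ by $\{\pp\in S:\ip{\ww}{\va-\pp}\ge0\}$.

Let $\pp^*$ minimize $f$. Using $\ww-\nabla g(\va)\in\partial h(\va^+)$, and the convexity and smoothness of $g$,
\begin{align*}
f(\pp^*)&\ge g(\va)+\ip{\nabla g(\va)}{\va^+-\va}+h(\va^+)+\ip{\ww}{\pp^*-\va^+}\\
&\ge f(\va^+)+\ip{\ww}{\pp^*-\va}+\frac{\|\ww\|^2}{2L}.
\end{align*}
Thus $\ip{\ww}{\va-\pp^*}\ge\|\ww\|^2/(2L)$. Every cut therefore keeps all points within distance $\epsilon/(8\lambda L)=\lambda/(8\kappa)$ of $\pp^*$. In particular, $S$ always contains $\pp^*+(\cP-\pp^*)/(16\kappa)$, whose volume is $(16\kappa)^{-n}$ times that of $\cP$.

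By the theorem of \citet{G60}, a halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume. The algorithm therefore stops after $O(n\log(2\kappa))$ rounds.
\end{proof}

\end{document}
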